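\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\title{A short proof of the asymptotic theory for multivariate
probit autoregressions, with an application to panel data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Franchi and Truquet on the strong
consistency and asymptotic normality of full, marginal and pairwise likelihood
estimators in multivariate probit autoregressions with exogenous covariates.
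All the integrability conditions follow from one inequality for a Gaussian law
restricted to an orthant, which comes from the parallelogram identity. A single
argument then covers the three estimators, both for one path and for panel data.
It also replaces the exponential moment assumed for the covariates by a second
moment, with an extra logarithmic factor for panels. The underlying stationarity
theorem is reproved as well.
\end{abstract}

\section{Introduction}

The multivariate probit model describes correlated binary outcomes as the signs
of a latent Gaussian vector \citep{AS,CG}. Because its likelihood involves
multiple integrals, it is often fitted in two steps, from univariate and then
bivariate margins \citep{ZJ,TWZ}. For independent observations and bounded
designs, \citet{COD} analyze a Bayesian version of this procedure. For time
series, the univariate model is treated by \citet{dJW} and the multivariate one
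by \citet{FT}, whose results are our subject.

For $z\in\R^k$, put $\chi(z)=(\ind_{z_i>0})_{1\le i\le k}$. The general model is
\begin{equation}\label{general}
Y_t=\chi\big(g(Y_{t-1},\ldots,Y_{t-p},\zeta_t)\big),\qquad t\in\Z,
\end{equation}
where $g$ is a measurable $\R^k$-valued map and $(\zeta_t)$ is a sequence of
random vectors. The probit autoregression is the case where
$\zeta_t=(X_{t-1},\varepsilon_t)\in\R^d\times\R^k$, the noise $\varepsilon_t$ is
Gaussian and
\begin{equation}\label{probit}
Y_t=\chi\Big(C+\sum_{l=1}^pA_lY_{t-l}+BX_{t-1}+\varepsilon_t\Big).
\end{equation}
\citet{FT} construct the stationary solution of \eqref{general} in their
Theorem 2.1. Their main result is the limit theory of three estimators in
\eqref{probit}, stated for one path in their Theorem 3.2 and for $n$ paths of
length $T$ in their Theorem 4.3. We know of no other proof of that result. We
prove all three theorems, with three simplifications.

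The first and main one concerns the derivatives of the likelihood. The original
proof checks a list of eight or nine conditions for each estimator. It
differentiates integrals with moving boundaries, one type of parameter at a time,
and bounds the resulting ratios with H\"older's inequality and Gaussian tail
estimates. This is where $\E\exp(\kappa|X_0|^2)<\infty$ is required. We keep the
domain of integration fixed, so that the derivatives become means and covariances
of quadratic polynomials, as in \citet{Louis}. One change of variables bounds
them all (Lemma \ref{key}), and the three estimators can be treated together.

This step has several antecedents. Concentration of a strongly log-concave law
around its mode is well known \citep[Lemma 1]{DCWY}, and we prove the crude form
that we need by a dilation, a standard device in convexity. \citet{FKKT} use a
Brascamp--Lieb inequality to control the Hessian, with respect to the mean, of
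the logarithm of the Gaussian measure of a convex set. Bounds on Gaussian
probabilities and their derivatives, intended for probit asymptotics, are also
given by \citet[Section 6]{DP}. None of these results is used below, and we claim
no priority for such bounds taken in isolation.

The second simplification concerns panels. We list the observations by date and,
within a date, by site, in the manner of \citet{KP}. The scores then form one
sequence of identically distributed martingale differences. Lindeberg's condition
is immediate, and the auxiliary convergence to a Gaussian mixture in the original
proof is not needed. For the law of large numbers we follow the iteration
argument behind the theorem of \citet{Dunford} and \citet{Zygmund}. Averaging
over time first identifies the limit, which removes two mixing arguments on
cylinder sets.

The third concerns stationarity. Like \citet{FT}, we use the coalescence method
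of \citet{DT} and \citet{Truquet}, which is related to renovating events
\citep{Borovkov} and to coupling from the past \citep{PW}. For non-ergodic
inputs, Poincar\'e's recurrence argument replaces the study of invariant
sigma-fields.

Section \ref{sec:stat} states the stationarity results. Sections
\ref{sec:single} and \ref{sec:panel} deal with inference from one path and from
panels, and Section \ref{sec:concl} concludes. Complete proofs are in Section
\ref{sec:proofs}. They rely on three textbook limit theorems, recalled in Section
\ref{sec:classical}. Throughout, $|\cdot|$ is the Euclidean norm of a vector or
matrix, a prime denotes transposition, and $\Rightarrow$ is convergence in law.

\section{Stationary solutions}\label{sec:stat}

\subsection{The general binary autoregression}

For $y\in\{0,1\}^k$ and $s\in\Z$, define
\begin{align*}
F(y)&=\big\{z:\ \chi(g(u,z))=y\text{ for all }u\in\{0,1\}^{kp}\big\},\\
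E_s(y)&=\{\zeta_{s+1}\in F(y),\ldots,\zeta_{s+p}\in F(y)\}.
\end{align*}
On the event $E_s(y)$, the input forces the value $y$ at $p$ consecutive dates.
The hypotheses are those of \citet{FT}.
\begin{enumerate}[label=\textbf{A\arabic*}]
\item $(\zeta_t)_{t\in\Z}$ is strictly stationary.
\item For some $y$, $\P(E_0(y))>0$.
\item For some $y$, $\P(E_0(y)\mid\zeta_s,\ s\le0)>0$ a.s.
\end{enumerate}

\begin{theo}\label{stat}
Assume \textbf{A1}, and either
\begin{enumerate}[label=\arabic*)]
\item \textbf{A2} and the ergodicity of $(\zeta_t)$, or
\item \textbf{A3}.
\end{enumerate}
Then \eqref{general} has an almost surely unique solution. It has the form
$Y_t=H(\zeta_t,\zeta_{t-1},\ldots)$ for a measurable map $H$. In particular
$((Y_t,\zeta_t))_{t\in\Z}$ is stationary, and it is ergodic if $(\zeta_t)$ is.
\end{theo}

\subsection{Covariates and additive noise}

Let $\zeta_t=(X_{t-1},\varepsilon_t)$ and
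$g(u,\zeta_t)=h(u,X_{t-1})+\varepsilon_t$ with $h$ measurable. Let $(\F_t)$ be a
filtration to which $((X_t,\varepsilon_t))$ is adapted. Unless stated otherwise,
$\F_t=\sigma(X_s,\varepsilon_s:s\le t)$.
\begin{enumerate}
\item[\textbf{A4}] Given $\F_{t-1}$, the law of $\varepsilon_t$ a.s.\ charges
every non-empty open subset of $\R^k$.
\end{enumerate}

\begin{cor}\label{additive}
Under \textbf{A1} and \textbf{A4}, condition \textbf{A3} is satisfied, so Theorem
\ref{stat} applies. Moreover, if $G\in\F_0$ and $\P(G)>0$, then
\begin{equation}\label{patterns}
\P\big(G\cap\{Y_1=y_1,\ldots,Y_p=y_p\}\big)>0
\qquad\text{for all }y_1,\ldots,y_p\in\{0,1\}^k.
\end{equation}
\end{cor}

\section{Inference in the multivariate probit autoregression}\label{sec:single}

\subsection{Framework}

Write \eqref{probit} as $Y_t=\chi(DW_t+\varepsilon_t)$, where
\[
D=(C,A_1,\ldots,A_p,B),\qquad W_t=(1,Y_{t-1}',\ldots,Y_{t-p}',X_{t-1}')'.
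\]
The parameter is $\theta=(\gamma,r)$. Here $\gamma$ lists the entries of $D$, and
$r=(r_{il})_{i<l}$ lists those of the correlation matrix $R$ of the noise. True
values carry the index $0$.

\begin{enumerate}[label=\textbf{B\arabic*}]
\item $((X_t,\varepsilon_t))_{t\in\Z}$ is strictly stationary.
\item Each $\varepsilon_t$ is independent of $\F_{t-1}$.
\item Each $\varepsilon_t$ has law $\mathcal N(0,R_0)$.
\item $\theta_0$ belongs to a compact set $\Theta=\Gamma\times\mathcal R$ on
which $R$ is positive definite.
\item If $v\neq0$, then $v'X_t$ is not a.s.\ equal to a
$\sigma(\varepsilon_t)\vee\F_{t-1}$-measurable variable.
\item[\textbf{B5'}] The processes $(X_t)$ and $(\varepsilon_t)$ are independent,
and no affine hyperplane carries the law of $X_0$.
\end{enumerate}
Under \textbf{B1}--\textbf{B4}, Corollary \ref{additive} provides a unique
solution $(Y_t)$, which is stationary.

\subsection{Estimation from one path}

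For a non-empty set $S\subset\{1,\ldots,k\}$, let $Y_{S,t}$, $D_S$ and $R_S$ be
the coordinates of $Y_t$, the rows of $D$ and the principal submatrix of $R$
indexed by $S$. Let $\varphi_{R_S}$ be the density of $\mathcal N(0,R_S)$. For
$y\in\{0,1\}^S$, set
\begin{equation}\label{pi}
\pi^S_\theta(y\mid w)=\int_{O_y}\varphi_{R_S}(z-D_Sw)\dd z,\qquad
O_y=\{z\in\R^S:(2y_i-1)z_i\ge0,\ i\in S\}.
\end{equation}
These positive numbers are defined on the open set $\mathcal U_S$ of parameters
for which $R_S$ is positive definite. The law of $Y_{S,t}$ given $\F_{t-1}$ is
$\pi^S_{\theta_0}(\cdot\mid W_t)$. With
$m^S_t(\theta)=\log\pi^S_\theta(Y_{S,t}\mid W_t)$, the full, marginal and
pairwise contrasts are
\[
m_t=m_t^{\{1,\ldots,k\}},\qquad
\bar m_t=\sum_{i}m_t^{\{i\}},\qquad
\ell_t=\sum_{i<l}m_t^{\{i,l\}}.
\]
The second depends only on $\gamma$. Fix compact sets
$\mathcal R_{il}\subset(-1,1)$ whose product $\mathcal R^*$ contains
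$\mathcal R$. In this section, $\sum$ without indices is the sum over
$p<t\le T$, and $N=T-p$ is its number of terms. The estimators are any
measurable maximizers
\[
\hat\theta\in\arg\max_{\theta\in\Theta}\sum m_t(\theta),\qquad
\hat\gamma\in\arg\max_{\gamma\in\Gamma}\sum\bar m_t(\gamma),\qquad
\hat r\in\arg\max_{r\in\mathcal R^*}\sum\ell_t(\hat\gamma,r).
\]
The last problem splits into one problem for each pair $i<l$. With all
derivatives taken at the true parameter, put
\begin{gather*}
J_\theta=-\E\nabla^2m_0,\qquad J_\gamma=-\E\nabla_\gamma^2\bar m_0,\qquad
J_r=-\E\nabla_r^2\ell_0,\qquad
L=\E\frac{\partial^2\ell_0}{\partial r\,\partial\gamma'},\\
I_\theta=\E[\nabla m_0\nabla m_0'],\qquad
I_\gamma=\E[\nabla_\gamma\bar m_0\nabla_\gamma\bar m_0'].
\end{gather*}

\begin{theo}\label{single}
Assume \textbf{B1}--\textbf{B4} and one of \textbf{B5}, \textbf{B5'}. Let
$(\zeta_t)$ be ergodic and $\E|X_0|^2<\infty$. Then the matrices above are
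finite, $J_\theta$, $J_\gamma$ and $J_r$ are positive definite, and the following
hold as $T\to\infty$.
\begin{enumerate}[label=\arabic*)]
\item Almost surely, $\hat\theta\to\theta_0$, $\hat\gamma\to\gamma_0$ and
$\hat r\to r_0$.
\item If $\gamma_0$ is interior to $\Gamma$, then
\[
\sqrt N(\hat\gamma-\gamma_0)
=\frac{J_\gamma^{-1}}{\sqrt N}\sum\nabla_\gamma\bar m_t(\gamma_0)+o_\P(1)
\ \Rightarrow\ \mathcal N(0,J_\gamma^{-1}I_\gamma J_\gamma^{-1}).
\]
\item If $\theta_0$ is interior to $\Theta$, then
\begin{align*}
\sqrt N(\hat\theta-\theta_0)
&=\frac{J_\theta^{-1}}{\sqrt N}\sum\nabla m_t(\theta_0)+o_\P(1)
\ \Rightarrow\ \mathcal N(0,J_\theta^{-1}I_\theta J_\theta^{-1}),\\
\sqrt N(\hat r-r_0)
&=\frac{J_r^{-1}}{\sqrt N}\sum\nabla_r\ell_t(\theta_0)
+J_r^{-1}L\sqrt N(\hat\gamma-\gamma_0)+o_\P(1).
\end{align*}
Furthermore, $\sqrt N(\hat\gamma-\gamma_0,\hat r-r_0)\Rightarrow
\mathcal N(0,\E\psi\psi')$, where, at $\theta_0$,
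\[
\psi=\begin{pmatrix}J_\gamma^{-1}\nabla_\gamma\bar m_0\\
J_r^{-1}\big(\nabla_r\ell_0+LJ_\gamma^{-1}\nabla_\gamma\bar m_0\big)\end{pmatrix}.
\]
\end{enumerate}
\end{theo}

The proof needs only one analytic estimate.

\begin{lem}\label{key}
The map $\theta\mapsto\log\pi^S_\theta(y\mid w)$ is smooth on $\mathcal U_S$. For
each compact set $\mathcal K\subset\mathcal U_S$ there is a constant $K$ such
that
\[
|\log\pi^S_\theta(y\mid w)|+|\nabla\log\pi^S_\theta(y\mid w)|
+|\nabla^2\log\pi^S_\theta(y\mid w)|\le K|w|^2
\]
whenever $\theta\in\mathcal K$, $y\in\{0,1\}^S$ and $|w|\ge1$.
\end{lem}

\paragraph{Notes.}
\begin{enumerate}
\item Theorem \ref{single} contains Theorem 3.2 of \citet{FT}, where point 3) is
obtained under $\E\exp(\kappa|X_0|^2)<\infty$. Their matrices $L_{2,2}$ and
$L_{1,2}$ are $-J_r$ and $L$. Their formulas for $I_\gamma$ and $J_\gamma$ follow
from the chain rule, since $\bar m_t=\sum_i\log\Phi((2Y_{i,t}-1)D_iW_t)$ with
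$\Phi$ the standard normal distribution function. As $N/T\to1$, one may normalize
by $T$.
\item Ergodicity, and the independence included in \textbf{B5'}, are not extra
restrictions. \citet{FT} introduce the former as a variant of their
\textbf{B1} and the latter in the note preceding their \textbf{B5'}, and their
proof uses both.
\item The second moment cannot be dropped from the statement. If $B_0=0$, then
$D_0W_t$ is bounded, and $J_\gamma$ is finite only if $\E|X_0|^2<\infty$.
\end{enumerate}

\section{Inference for panel data}\label{sec:panel}

Now each site $j\ge1$ has its own input
$\zeta_{j,t}=(X_{j,t-1},\varepsilon_{j,t})$, and the parameter is common to all
sites. The notations $Y_{j,t}$, $W_{j,t}$, $\F_{j,t}$ and $m^S_{j,t}$ refer to
site $j$. From here on, $\sum$ without indices runs over $1\le j\le n$ and
$p<t\le T$, and $N=n(T-p)$. The estimators are defined as before with this sum.
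One path is the case $n=1$.

\subsection{A law of large numbers with two indices}

We consider two sampling schemes.
\begin{enumerate}
\item[\textbf{C1}] The processes $(\zeta_{j,t})_{t\in\Z}$, $j\ge1$, are
independent copies of one stationary process.
\item[\textbf{C'1}] For a measurable map $\Lambda$,
$X_{j,t}=\Lambda\big(V_j,(\eta_{t-s},\kappa_{j,t-s})_{s\ge0}\big)$, where
$(V_j)_j$, $(\eta_t)_t$ and $((\kappa_{j,t},\varepsilon_{j,t}))_{j,t}$ are three
independent families, each made of i.i.d.\ random vectors.
\end{enumerate}
The second scheme allows site effects $V_j$ and common shocks $\eta_t$, and
includes condition \textbf{C'1} of \citet{FT}. In both schemes the paths are
stationary and have the same law, but need not be ergodic.

\begin{prop}\label{lln}
Let $U_{j,t}=f(\zeta_{j,t},\zeta_{j,t-1},\ldots)$, where $f$ is measurable with
values in a separable Banach space, and write $U=U_{1,0}$. Then
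$N^{-1}\sum U_{j,t}\to\E U$ a.s.\ in each of the following cases.
\begin{enumerate}[label=\alph*)]
\item $n=1$, $(\zeta_{1,t})$ is stationary and ergodic, $\E\|U\|<\infty$, and
$T\to\infty$.
\item \textbf{C1} or \textbf{C'1} holds, $\E[\|U\|\log^+\|U\|]<\infty$, and
$\min(n,T)\to\infty$.
\end{enumerate}
\end{prop}

\subsection{Limit theorems for the estimators}

\begin{theo}\label{panel}
Assume \textbf{C1} or \textbf{C'1}, and let each site satisfy
\textbf{B2}--\textbf{B4} and one of \textbf{B5}, \textbf{B5'}. Then each site has
a unique solution, which is stationary. If
\[
\E\big[|X_{1,0}|^2\log^+|X_{1,0}|\big]<\infty,
\]
all the conclusions of Theorem \ref{single} hold, with sums over $(j,t)$ and
$N=n(T-p)$, as $\min(n,T)\to\infty$.
\end{theo}

\paragraph{Note.} This contains Theorem 4.3 of \citet{FT}, which assumes a moment
of order $2+\delta$ for points 1) and 2) and an exponential moment for point 3).
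Each of their two schemes implies \textbf{B2}, and their conditions
\textbf{C2}--\textbf{C4} are \textbf{B3}--\textbf{B5} at each site. No relation
between $n$ and $T$ is imposed, and $N$ may be replaced by $nT$.

\section{Conclusion}\label{sec:concl}

Conditioning a Gaussian vector to lie in a distant orthant moves it far from its
mean, but its fluctuations remain of order one. Hence the probit log-likelihood
and its first two derivatives grow at most quadratically in the regressors. Once
this is known, the three estimators and the different sampling schemes need no
separate analysis. The proof does use the stationarity of the covariates and the
compactness of the parameter set, and it does not cover unobserved site effects.

\section{Supplementary material: proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{stat}}

Take $y$ from \textbf{A2} or \textbf{A3} and write $E_s=E_s(y)$. Let $\Omega_0$
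be the event that $E_s$ occurs for infinitely many $s<0$. We claim that
$\P(\Omega_0)=1$.

In case 1), $\Omega_0$ is shift invariant and
$\P(\Omega_0)=\lim_{a\to\infty}\P(\bigcup_{s\le-a}E_s)\ge\P(E_0)>0$, so the claim
follows from ergodicity. In case 2), put $Q_s=\bigcap_{u\le s-p}E_u^c$. The
events $Q_s\cap E_s$, $s\in p\Z$, are disjoint and have the same probability, so
they are null. Since $Q_0\in\sigma(\zeta_u:u\le0)$, \textbf{A3} gives
$\P(Q_0)=0$. Hence $\Omega_0^c=\bigcup_sQ_s$ is null.

Fix an outcome in $\Omega_0$. For each $s$ such that $E_s$ occurs, let
$(Y^{(s)}_t)_{t>s}$ be equal to $y$ for $s<t\le s+p$ and follow \eqref{general}
afterwards. If $s'<s$ are two such dates, then $Y^{(s')}_t=y$ for $s<t\le s+p$,
so $Y^{(s')}$ extends $Y^{(s)}$. These sequences therefore define a solution on
$\Z$. Any solution extends every $Y^{(s)}$ for the same reason, which proves
uniqueness. Finally, $Y_t=Y_t^{(s)}$ for the last $s\le t-p$ at which $E_s$
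occurs. This expresses $Y_t$ as a measurable function of
$(\zeta_t,\zeta_{t-1},\ldots)$, the same for all $t$. \qed

\subsection{Proof of Corollary \ref{additive}}

The event $\{\zeta_t\in F(y)\}$ belongs to $\F_t$. It occurs when
$(2y_i-1)\varepsilon_{i,t}>\max_u|h_i(u,X_{t-1})|$ for all $i$, so by \textbf{A4}
its probability given $\F_{t-1}$ is a.s.\ positive. Its intersection with a
non-null event of $\F_{t-1}$ is therefore a non-null event of $\F_t$. Starting
from $G$ and applying this $p$ times gives
\[
\P\big(G\cap\{\zeta_1\in F(y_1),\ldots,\zeta_p\in F(y_p)\}\big)>0,
\]
which implies \eqref{patterns}. Taking $y_1=\cdots=y_p=y$ shows that the event
$\{\P(E_0(y)\mid\zeta_s,\ s\le0)=0\}$ is null, which is \textbf{A3}. \qed

\subsection{Proof of Lemma \ref{key}}

We drop the index $S$ and write $O=O_y$, $\lambda=Dw$ and
$\pi=\pi_\theta(y\mid w)$. The constant $K$ may change from line to line but
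depends only on $\mathcal K$ and the dimensions. The norm
$\|x\|=(x'R^{-1}x)^{1/2}$ is equivalent to $|x|$, uniformly on $\mathcal K$. Let
$Z$ have density $\varphi_R(z-\lambda)/\pi$ on $O$, and let $z_*$ minimize
$\|z-\lambda\|$ over $O$. Since $0\in O$, we have
$\|z_*-\lambda\|\le\|\lambda\|$, so $|z_*|\le K|w|$.

For $z\in O$, the parallelogram identity gives
\[
\Big\|\frac{z+z_*}2-\lambda\Big\|^2
=\frac{\|z-\lambda\|^2+\|z_*-\lambda\|^2}2-\frac{\|z-z_*\|^2}4
\le\|z-\lambda\|^2-\frac{\|z-z_*\|^2}4.
\]
The map $z\mapsto(z+z_*)/2$ sends the convex set $O$ into itself and has Jacobian
at least $2^{-k}$. Therefore
\begin{equation}\label{midpoint}
\E\,e^{\|Z-z_*\|^2/8}
\le\frac1\pi\int_O\varphi_R\Big(\frac{z+z_*}2-\lambda\Big)\dd z\le2^k.
\end{equation}
In particular $\E|Z-z_*|^4\le K$. Let $q(z,w)$ be a polynomial of degree at most
two with coefficients bounded by $K$. Then $|q(z_*,w)|\le K|w|^2$ and
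\[
|q(Z,w)-q(z_*,w)|\le K\big(|w|\,|Z-z_*|+|Z-z_*|^2\big),
\]
so that
\begin{equation}\label{quadratic}
|\E\,q(Z,w)|\le K|w|^2,\qquad\operatorname{Var}q(Z,w)\le K|w|^2.
\end{equation}

Now $c(z,w)=\log\varphi_R(z-Dw)$ is a polynomial of degree two in $(z,w)$ whose
coefficients are smooth in $\theta$. So \eqref{quadratic} applies to its first
and second partial derivatives in $\theta$. For fixed $w$, all
$\theta$-derivatives of $e^c$ have Gaussian decay in $z$, locally uniformly in
$\theta$. We may thus differentiate $\pi=\int_Oe^{c}\dd z$ under the integral.
With the derivatives of $c$ evaluated at $(Z,w)$, this gives
\[
\partial_a\log\pi=\E\,\partial_ac,\qquad
\partial_a\partial_b\log\pi
=\E\,\partial_a\partial_bc+\operatorname{Cov}(\partial_ac,\partial_bc).
\]
By \eqref{quadratic} and the Cauchy--Schwarz inequality, both are at most
$K|w|^2$ in absolute value. Lastly, $O$ contains a unit cube with a vertex at
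$0$, on which $c\ge-K|w|^2$. Hence $-K|w|^2\le\log\pi\le0$. \qed

\subsection{Proof of Proposition \ref{lln}}

Suppose first that $f$ is real valued. Case a) is Birkhoff's theorem. In case b),
that theorem shows that $\bar U_{j,T}=(T-p)^{-1}\sum_{t=p+1}^TU_{j,t}$ converges
a.s.\ to a variable $U_j^*$ with mean $\E U$.

The $U_j^*$ are i.i.d. This is clear under \textbf{C1}. Under \textbf{C'1}, once
the value of $V_j$ is fixed, $(U_{j,t})_t$ is a function of the shifts of an
i.i.d.\ sequence and is therefore ergodic. Thus $U_j^*=\E(U_{j,0}\mid V_j)$, the
same function of $V_j$ for every $j$. In both cases
$n^{-1}\sum_{j\le n}U^*_j\to\E U$ a.s.

Put $\Delta_{j,a}=\sup_{T\ge a}|\bar U_{j,T}-U_j^*|$ for $a>p$. These variables
are integrable by Wiener's theorem and decrease to $0$ as $a\to\infty$, so
$\E\Delta_{1,a}\to0$. Under either scheme, $(\Delta_{j,a})_{j\ge1}$ is stationary
in $j$. For every $a$,
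\[
\limsup_{\min(n,T)\to\infty}\Big|\frac1n\sum_{j=1}^n(\bar U_{j,T}-U_j^*)\Big|
\le\lim_{n\to\infty}\frac1n\sum_{j=1}^n\Delta_{j,a}\quad\text{a.s.},
\]
where the last limit exists and has mean $\E\Delta_{1,a}$ by Birkhoff's theorem.
So the left-hand side vanishes a.s., which proves the real case.

In general, given $\epsilon>0$, separability provides a Borel map $\tau$ with
finitely many values such that $\E\|U-\tau(U)\|\le\epsilon$. Apply the real case
to the indicators of the values of $\tau(U_{j,t})$ and to
$\|U_{j,t}-\tau(U_{j,t})\|$. This gives
$\limsup\|N^{-1}\sum U_{j,t}-\E U\|\le2\epsilon$ a.s. \qed

\subsection{Proof of Theorems \ref{single} and \ref{panel}}

Limits are taken with $n=1$ and $T\to\infty$ for the first theorem, and with
$\min(n,T)\to\infty$ for the second. Corollary \ref{additive} gives the solution
at each site and shows that $(Y_{j,t},W_{j,t})$ is a fixed function of
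$(\zeta_{j,t},\zeta_{j,t-1},\ldots)$. These pairs have a common law, and we omit
the indices for a generic one. Since
$1\le|W_{j,t}|^2\le1+kp+|X_{j,t-1}|^2$, Proposition \ref{lln} applies to every
function of $(Y,W)$ whose norm is at most $K|W|^2$.

Each estimator maximizes a function
$\beta\mapsto M_N(\hat\alpha,\beta)$, where
\[
M_N(\vartheta)=\frac1N\sum\ \sum_{S\in\mathcal S}m^S_{j,t}(\vartheta),
\qquad\vartheta=(\alpha,\beta)\in\mathcal K,
\]
with the following choices.
\begin{center}
\begin{tabular}{cccccc}
$\hat\beta$ & $\mathcal S$ & $\beta$ & $\alpha$ & $\hat\alpha$ & $\mathcal K$\\
\hline
$\hat\theta$ & the full set & $\theta$ & absent & absent & $\Theta$\\
$\hat\gamma$ & all singletons & $\gamma$ & absent & absent & $\Gamma$\\
$\hat r$ & all pairs & $r$ & $\gamma$ & $\hat\gamma$ & $\Gamma\times\mathcal R^*$
\end{tabular}
\end{center}
By Lemma \ref{key}, we may apply Proposition \ref{lln} in spaces of continuous
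functions on $\mathcal K$. Almost surely, uniformly on $\mathcal K$,
\begin{equation}\label{uniform}
M_N\to M:=\sum_{S\in\mathcal S}\E\,m^S,\qquad
\nabla^2M_N\to\sum_{S\in\mathcal S}\E\nabla^2m^S,
\end{equation}
and both limits are continuous. Put
$J=-\sum_{S\in\mathcal S}\E\nabla^2_\beta m^S(\vartheta_0)$. Differentiating the
finite sum $\sum_y\pi^S_\theta(y\mid w)=1$ once and twice gives, at $\theta_0$,
\begin{equation}\label{bartlett}
\E[\nabla m^S\mid W]=0,\qquad
\E[\nabla m^S(\nabla m^S)'\mid W]=-\E[\nabla^2m^S\mid W].
\end{equation}

\paragraph{Step 1: if $a'W=0$ a.s., then $a=0$.}
We work at one site. Suppose that
\[
a_0+b_1'Y_1+\cdots+b_p'Y_p+v'X_p=0\quad\text{a.s.}
\]
Under \textbf{B5} we get $v=0$, because $Y_1,\ldots,Y_p$ are
$\sigma(\varepsilon_p)\vee\F_{p-1}$-measurable. Under \textbf{B5'}, condition
\textbf{A4} also holds for the filtration $\F_t\vee\sigma(X_s:s\in\Z)$. Then
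\eqref{patterns} with $y_1=\cdots=y_p=0$ shows that $G=\{a_0+v'X_p\ne0\}$ is
null, and again $v=0$. Now \eqref{patterns} with $G=\Omega$ shows that the affine
function $a_0+\sum_lb_l'y_l$ vanishes on $\{0,1\}^{kp}$, so all its coefficients
are zero.

\paragraph{Step 2: $\beta_0$ is the only maximizer of $M(\alpha_0,\cdot)$, and
$J$ is positive definite.}
As in \citet{FT}, we reduce both facts to margins of order one and two. Writing
$\mathrm{KL}$ for the Kullback--Leibler divergence and using \eqref{bartlett}, we
have
\begin{align*}
M(\vartheta_0)-M(\alpha_0,\beta_0+u)
&=\sum_{S\in\mathcal S}\E\,\mathrm{KL}\big(\pi^S_{\vartheta_0}(\cdot\mid W)\,
\big\|\,\pi^S_{(\alpha_0,\beta_0+u)}(\cdot\mid W)\big),\\
u'Ju&=\sum_{S\in\mathcal S}\E\big(u'\nabla_\beta m^S(\vartheta_0)\big)^2,
\end{align*}
where $(\alpha_0,\beta_0+u)\in\mathcal K$ in the first line. Both quantities are
non-negative. If the first is zero, then a.s.\ every $\pi^S(y\mid W)$ with
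$S\in\mathcal S$ has zero increment from $\beta_0$ to $\beta_0+u$. If the second
is zero, each has zero derivative at $\beta_0$ in the direction $u$. We show that
$u=0$ in either case.

Regard $u$ as a perturbation $(\delta D,\delta r)$, with $\delta r=0$ in the
second row of the table and $\delta D=0$ in the third. Summing over $y$, the
increment (or the derivative) also vanishes for the marginal probabilities
\[
\Phi(D_iW)\quad(i\in S\in\mathcal S),\qquad
\Phi_{r_{il}}(D_iW,D_lW)\quad(i<l,\ \{i,l\}\subset S\in\mathcal S).
\]
Here $\Phi_\rho$ is the standard bivariate normal distribution function with
correlation $\rho$, and we write $\varphi_\rho$ for its density. Since $\Phi$ has
a positive derivative, $(\delta D)W=0$ a.s., so $\delta D=0$ by Step 1.
Integrating the identity
$\partial_\rho\varphi_\rho=\partial_{x_1}\partial_{x_2}\varphi_\rho$
\citep{Plackett} gives $\partial_\rho\Phi_\rho=\varphi_\rho>0$. Hence
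$\delta r=0$ as well.

\paragraph{Step 3: the scores are jointly asymptotically normal.}
Let $\xi_{j,t}$ be a fixed linear combination of the coordinates of the vectors
$\nabla m^S_{j,t}(\theta_0)$, where $S$ runs over all non-empty sets. By
\eqref{bartlett} and Lemma \ref{key},
\[
\E[\xi\mid W]=0,\qquad\sigma^2(W):=\E[\xi^2\mid W]\le K|W|^2.
\]
Order the $N$ pairs $(j,t)$ by $t$ first and then by $j$, and set
\[
\mathcal G_{j,t}=\F_{1,t-1}\vee\cdots\vee\F_{n,t-1}\vee
\sigma(\varepsilon_{j',t}:j'<j).
\]
These sigma-fields increase along the order. The vector $W_{j,t}$ and all the
terms preceding $\xi_{j,t}$ are $\mathcal G_{j,t}$-measurable. The noise
$\varepsilon_{j,t}$ is independent of $\mathcal G_{j,t}$. For one path this is
\textbf{B2}. Under \textbf{C1} it follows from \textbf{B2} and the independence
of the sites. Under \textbf{C'1} it holds because the variables generating
$\mathcal G_{j,t}$ do not involve $(\kappa_{j,t},\varepsilon_{j,t})$.

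Thus the $\xi_{j,t}/\sqrt N$ are martingale differences. The sum of their
conditional variances is $N^{-1}\sum\sigma^2(W_{j,t})$, which tends a.s.\ to
$\E\xi^2<\infty$ by Proposition \ref{lln}. As they are identically distributed,
their Lindeberg sum equals $\E[\xi^2\ind_{|\xi|>\epsilon\sqrt N}]$, which tends
to $0$. The martingale central limit theorem, applied along any admissible
sequence of pairs $(n,T)$, gives
\[
N^{-1/2}\sum\xi_{j,t}\Rightarrow\mathcal N(0,\E\xi^2),
\]
the case $\E\xi^2=0$ being trivial. By the Cram\'er--Wold device, the vectors
$N^{-1/2}\sum\nabla m^S_{j,t}(\theta_0)$ converge jointly to a centered Gaussian
vector with the covariance of $(\nabla m^S(\theta_0))_S$.

\paragraph{Step 4: conclusion.}
What remains is the usual argument for extremum estimators \citep{NM}. We treat
the rows of the table in order, so that the results for $\hat\alpha=\hat\gamma$
are available in the third.

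Fix an outcome for which \eqref{uniform} holds and $\hat\alpha\to\alpha_0$.
Passing to the limit in $M_N(\hat\alpha,\hat\beta)\ge M_N(\hat\alpha,\beta_0)$
shows that every limit point of $\hat\beta$ maximizes $M(\alpha_0,\cdot)$. By
Step 2 and compactness, $\hat\beta\to\beta_0$. This proves point 1).

Under the hypothesis of point 2) or 3), $\vartheta_0$ is interior to
$\mathcal K$ in the rows concerned. Eventually $(\hat\alpha,\hat\beta)$ lies in
an open ball around $\vartheta_0$ contained in $\mathcal K$, and then
$\nabla_\beta M_N(\hat\alpha,\hat\beta)=0$. Integrating $\nabla^2M_N$ along the
segment from $\vartheta_0$ to $(\hat\alpha,\hat\beta)$ and using
\eqref{uniform}, we obtain a.s.
\[
(J+o(1))\sqrt N(\hat\beta-\beta_0)
=\sqrt N\,\nabla_\beta M_N(\vartheta_0)+(L+o(1))\sqrt N(\hat\alpha-\alpha_0),
\]
where the last term is present only in the third row. The matrix $J$ is
invertible by Step 2. The first term on the right is bounded in probability by
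Step 3, and so is the last one by the result for the second row. This gives the
three expansions. The limit laws, including the joint law of
$(\hat\gamma,\hat r)$, follow from Step 3 and Slutsky's lemma. \qed

\subsection{Classical results used in the proofs}\label{sec:classical}

Let $(U_t)_{t\ge1}$ be a real stationary sequence and
$\bar U_T=T^{-1}(U_1+\cdots+U_T)$.
\begin{enumerate}
\item \emph{Birkhoff's theorem} \citep[Chapter 1]{Krengel}. If $\E|U_1|<\infty$,
then $\bar U_T$ converges a.s.\ and in $L^1$. If the sequence is ergodic, the
limit is $\E U_1$.
\item \emph{Wiener's dominated ergodic theorem} \citep[Chapter 1]{Krengel}. If
$\E[|U_1|\log^+|U_1|]<\infty$, then $\E\sup_T|\bar U_T|<\infty$.
\item \emph{The martingale central limit theorem}
\citep[Theorem 35.12]{Billingsley}. For each $a$, let $(\xi_{a,b})_b$ be a finite
sequence of square-integrable martingale differences, for a filtration that may
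depend on $a$. Suppose that, as $a\to\infty$, the sum of their conditional
variances tends in probability to a constant $\sigma^2>0$, and
$\sum_b\E[\xi_{a,b}^2\ind_{|\xi_{a,b}|>\epsilon}]\to0$ for each $\epsilon>0$.
Then $\sum_b\xi_{a,b}\Rightarrow\mathcal N(0,\sigma^2)$.
\end{enumerate}

\end{document}
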